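\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}

\title{Most contracted pairs in Euclidean embeddings of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
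\maketitle

\begin{abstract}
Let $L$ be a lattice in $\R^n$. Heimendahl, L\"ucke, Vallentin, and
Zimmermann asked whether a least-distortion Euclidean embedding of
$\R^n/L$ can attain its contraction only on the boundary of the Voronoi
cell. We prove that the answer is negative. Moreover, the contraction
constraints on the boundary do not determine the least distortion up to
any constant factor. On the other hand, we prove that every
finite-dimensional invariant embedding has only finitely many most
contracted pairs up to translation. Consequently, the semidefinite
program for the least distortion has a finite subprogram with the same
value. We also obtain flat tori of bounded distortion whose triple
covers have distortion $\Omega(\sqrt n)$. The proofs use a local test
for the Barnes--Wall lattices, locally testable codes, and the
Ax--Schanuel theorem.
\end{abstract}

\section{Introduction}
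\label{sec:introduction}

In this paper, we study the pairs of points on which an optimal
Euclidean embedding of a flat torus has its largest contraction. We
construct lattices for which such a pair is given by an interior point
of the Voronoi cell. We also show that, for every lattice, finitely
many pairs determine the least distortion.

Linial, London, and Rabinovich~\cite{LLR} observed that the least
Euclidean distortion of a finite metric space is the value of a
semidefinite program. An optimal dual solution is supported on the most
expanded and the most contracted pairs. For this reason, an exact
computation usually begins by locating these pairs. For graphs, the
expansion is attained on edges, but the contraction is harder to
locate. Vallentin~\cite{Vallentin} conjectured that pairs at maximal
distance give the exact value for distance-regular graphs.
Cioab\u{a}, Gupta, Ihringer, and Kurihara~\cite{CGIK} disproved this
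conjecture.

The Euclidean distortion of flat tori was first studied by Khot and
Naor~\cite{KN}. They found $n$-dimensional tori of distortion
$\Omega(\sqrt n)$. Haviv and Regev~\cite{HR} proved the general upper
bound $O(n\sqrt{\log n})$, and Agarwal, Regev, and Tang~\cite{ART}
improved it to $O(\sqrt{n\log n})$. Heimendahl, L\"ucke, Vallentin, and
Zimmermann~\cite{HLVZ} expressed the least distortion of a given torus
as an infinite semidefinite program. It has a variable for each vector
of the dual lattice and a contraction constraint for each point of the
Voronoi cell. They proved that some optimal solution has finite
support, and they solved the program for $\Z^n$, for $D_n^*$, and in
dimension two. Moustrou and Vallentin~\cite{MV} treated $A_2$ and $E_8$.

It is asked in~\cite[Section~9]{HLVZ} whether this program can be
turned into a finite one. The authors point out that this requires a
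description of the most contracted pairs $(0,y)$. They leave open
whether $y$ must lie on the boundary of the Voronoi cell.

Let $L$ be a lattice of full rank in $\R^n$. Put
$d_L(x)=\min_{v\in L}|x-v|$, and let $V(L)=\{x:|x|=d_L(x)\}$ be the
Voronoi cell. By an \emph{embedding} of $\R^n/L$ we mean a
bi-Lipschitz map $F$ from $\R^n/L$ into a Hilbert space. Its
\emph{distortion} is
\[
 \left(\sup_{x\ne y}\frac{\|F(x)-F(y)\|}{d_L(x-y)}\right)
 \left(\sup_{x\ne y}\frac{d_L(x-y)}{\|F(x)-F(y)\|}\right).
\]
A pair attaining the second supremum is called \emph{most contracted}.
We write $c_2(L)$ for the least distortion, and we call $F$
\emph{optimal} if its distortion is $c_2(L)$. We call $F$
\emph{invariant} if $\|F(x)-F(y)\|$ depends only on $x-y$.

For a subset $X$ of $\R^n$ or of $\R^n/L$, let $c_2(L;X)$ be the
infimum of the Lipschitz constants of the Hilbert space valued maps $F$
on $\R^n/L$ such that
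\[
 \|F(x+p)-F(x)\|\ge d_L(p)\qquad(x\in\R^n/L,\ p\in X).
\]
Thus $c_2(L;X)^2$ is the value of the program in~\cite{HLVZ} when only
the contraction constraints at $X$ are kept. In particular,
$c_2(L;X)\le c_2(L;V(L))=c_2(L)$.

Our main result is the following.

\begin{theorem}
\label{thm:main}
For every $K\ge1$, there is a lattice $L$ such that
\[
 c_2(L)>K\,c_2(L;\partial V(L)).
\]
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The lattice
$L$ has index three in a lattice $L'$ of much smaller distortion. A
point $y\in L'\setminus L$ lies in the interior of $V(L)$, and only
long dual vectors separate it from the origin. This gives the lower
bound. For the upper bound, we separate the points of $\partial V(L)$
from the origin with much shorter dual vectors. Two kinds of local
tests make this possible. We prove one for the Barnes--Wall lattices,
and we take the other from the codes of Panteleev and
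Kalachev~\cite{PK}. The same construction shows that the distortion can
change drastically under a covering of bounded degree.

\begin{corollary}
\label{cor:cover}
There are constants $D,c>0$ with the following property. For infinitely
many $n$, there are lattices $L\subset L'\subset\R^n$ such that
\[
 [L':L]=3,\qquad c_2(L')\le D,\qquad c_2(L)\ge c\sqrt n.
\]
\end{corollary}

Although the boundary does not suffice, a finite set of points always
does.

\begin{theorem}
\label{thm:finite}
Let $L$ be a lattice in $\R^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item An invariant embedding of $\R^n/L$ into a finite-dimensional
Euclidean space has only finitely many most contracted pairs up to
translation.
\item There is a nonempty finite set $P(L)$ of nonzero points of
$\R^n/L$ such that the pairs $(x,x+p)$ with $p\in P(L)$ are most
contracted in every optimal embedding. Some optimal invariant embedding
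of finite dimension has no other most contracted pair.
\item We have $c_2(L;P(L))=c_2(L)$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:finite} in Section~\ref{sec:pairs}. Together
with the finite support theorem of~\cite{HLVZ}, it shows that finitely
many variables and finitely many constraints give the exact value of
the semidefinite program. The proof uses the functional transcendence
theorem of Ax~\cite{Ax} to exclude curves of critical points. This use
of Ax's theorem is due to Wang, who applied it to Gaussian mixtures;
see Okuno~\cite{Okuno} and also Am\'endola and Rodriguez~\cite{AR}.

Combining the two theorems, we answer the question on the boundary.

\begin{corollary}
\label{cor:interior}
There are a lattice $L$ and a nonzero interior point $p$ of $V(L)$ such
that $(0,p)$ is a most contracted pair of every optimal embedding of
$\R^n/L$.
\end{corollary}

Our examples have large dimension, and we do not determine the smallest
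dimension in which Corollary~\ref{cor:interior} holds. Also,
Theorem~\ref{thm:finite} is an existence statement. It gives neither a
bound on $|P(L)|$ nor a procedure for finding $P(L)$.

\section{Preliminaries}
\label{sec:preliminaries}

We write $u\cdot x$ for the real inner product and
$L^*=\{u:u\cdot v\in\Z\text{ for all }v\in L\}$ for the dual lattice.
Put $f_u(x)=1-\cos(2\pi u\cdot x)$. We often use the elementary bounds
\begin{equation}
\label{eq:cos}
 1-\cos2\pi t\le2\pi^2t^2\quad(t\in\R),\qquad
 1-\cos2\pi t\ge8t^2\quad(|t|\le\tfrac12).
\end{equation}

Let $\Q(L)$ be the convex cone of functions
\[
 q=\sum_{u\in L^*\setminus\{0\}}z_uf_u,\qquad
 z_u=z_{-u}\ge0,\qquad \sum_uz_u|u|^2<\infty .
\]
We call $q$ \emph{finite} if only finitely many $z_u$ are nonzero. If
$L\subset L'$, then $\Q(L')\subset\Q(L)$. Put
\[
 \|q\|=\sup_{x\ne0}\frac{q(x)}{|x|^2}.
\]
By~\eqref{eq:cos} and the expansion of $q$ at the origin, $\|q\|$ is
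the largest eigenvalue of the matrix $2\pi^2\sum_uz_uuu^T$. Let $\Pi$
be an orthogonal projection. Taking the trace over its image gives
\begin{equation}
\label{eq:trace}
 2\pi^2\sum_uz_u|\Pi u|^2\le(\operatorname{rank}\Pi)\,\|q\|.
\end{equation}

We recall the correspondence between maps and functions
from~\cite[Section~2]{HLVZ}. For $q\in\Q(L)$, the map
$F_q(x)=(\sqrt{z_u/2}\,e^{2\pi iu\cdot x})_u$ satisfies
$\|F_q(x)-F_q(y)\|^2=q(x-y)$. Its Lipschitz constant is $\|q\|^{1/2}$.
Conversely, let $F$ be a $D$-Lipschitz map on $\R^n/L$, and put
\begin{equation}
\label{eq:average}
 q_F(p)=\int_{\R^n/L}\|F(x+p)-F(x)\|^2\,dx,
\end{equation}
where $dx$ is the Haar probability measure. Parseval's identity and
Fatou's lemma show that $q_F\in\Q(L)$ and $\|q_F\|\le D^2$. Hence
\begin{equation}
\label{eq:program}
 c_2(L;X)^2=\inf\{\|q\|:q\in\Q(L),\ q\ge d_L^2\text{ on }X\}.
\end{equation}
For $X=V(L)$, the infimum is attained~\cite[Section~2]{HLVZ}.

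We use the following case of the theorem of Panteleev and
Kalachev~\cite[Theorem~1]{PK} on locally testable low-density
parity-check codes. Here $\wt$ denotes the Hamming weight.

\begin{theorem}
\label{thm:codes}
There is a constant $\omega$ such that, for infinitely many $\ell$,
there is a matrix $H$ over $\F_3$ with $\ell$ columns and the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each row and each column of $H$ has at most $\omega$ nonzero
entries.
\item The code $C=\ker H$ has dimension at least $\ell/3$, and each of
its nonzero words has weight at least $\ell/\omega$.
\item Each $a\in\F_3^\ell$ has Hamming distance at most
$\omega\wt(Ha)$ from $C$.
\end{enumerate}
\end{theorem}

We also need two standard facts about the Clifford group. Identify
$\C^{2^m}$ with $(\C^2)^{\otimes m}$. We regard it as a real Euclidean
space with $u\cdot x=\operatorname{Re}\langle u,x\rangle$, where
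$\langle\ ,\ \rangle$ is the Hermitian product. Let $G_m$ be the
unitary group generated by the scalar $i$, by the matrices
\begin{equation}
\label{eq:generators}
 \begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad
 \frac1{1+i}\begin{pmatrix}1&1\\1&-1\end{pmatrix}
\end{equation}
acting on any one tensor factor, and by
$\operatorname{diag}(1,1,1,-1)$ acting on any two factors. Up to
scalars, this is the Clifford group. It is finite, since it preserves
the lattice $M_m$ of Section~\ref{sec:proof}.

Let $\mathcal P_m$ be the set of tensor products of $m$ Hermitian Pauli
matrices, taken with both signs, other than $\pm I$. It has $2(4^m-1)$
elements. Any two of them commute or anticommute, and a pairwise
commuting subset has at most $2(2^m-1)$ elements. The first fact is
that, for $m\ge1$, conjugation by $G_m$ is transitive on $\mathcal P_m$
and on the ordered anticommuting pairs in $\mathcal P_m$. Indeed, $G_m$
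induces the full symplectic group on the Pauli matrices modulo
scalars~\cite{CRSS}, and conjugation by Pauli matrices adjusts the
signs.

The second fact is that $G_m$ is a unitary $2$-design~\cite{DCEL}. Let
$\1\in\C^{2^m}$ be the all-ones vector, and let $g$ be uniform in
$G_m$. Then
\[
 \E|\langle g\1,x\rangle|^2=|x|^2,\qquad
 \E|\langle g\1,x\rangle|^4=\frac{2^{m+1}}{2^m+1}|x|^4.
\]
Since $G_m$ contains the scalar $i$, it follows that
\begin{equation}
\label{eq:moments}
 \E(g\1\cdot x)^2=\tfrac12|x|^2,\qquad \E(g\1\cdot x)^4\le2|x|^4.
\end{equation}

Finally, we state the Ax--Schanuel theorem in the form that we need;
see~\cite[Theorem~3]{Ax}.

\begin{theorem}
\label{thm:ax}
Let $s\ge1$, and let $y_1,\ldots,y_s$ be germs of holomorphic functions
at $0\in\C$. Suppose that they vanish at $0$ and are linearly
independent over $\mathbb Q$. Then
$\C(y_1,\ldots,y_s,e^{y_1},\ldots,e^{y_s})$ has transcendence degree at
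least $s+1$ over $\C$.
\end{theorem}

\section{Proof of the main theorem}
\label{sec:proof}

The Barnes--Wall lattices $M_m\subset\C^{2^m}$ are defined by
$M_0=\Z[i]$ and
\begin{equation}
\label{eq:BW}
 M_m=\{(b+(1+i)a,\ b):a,b\in M_{m-1}\}.
\end{equation}
Equivalently, $M_m$ is the $m$th tensor power of $M_1$ over $\Z[i]$;
see~\cite{NRS}. It contains $\1$, and it is preserved by $G_m$. To see
this, note that the matrices~\eqref{eq:generators} map the basis
$(1+i,0),(1,1)$ of $M_1$ into $M_1$. Also,
$\operatorname{diag}(1,1,1,-1)$ changes a vector of $M_2$ by a
$\Z[i]$-multiple of $(0,0,0,2)=-i\,(0,1+i)\otimes(0,1+i)$, which lies
in $M_2$.

Put $\Lambda_m=M_m^*$ and $\delta_m=d_{\Lambda_m}$. Define
$R_m\in\Q(\Lambda_m)$ by
\[
 R_m(x)=\E_{g\in G_m}\,f_{g\1}(x).
\]
Since $\theta^2/2-\theta^4/24\le1-\cos\theta\le\theta^2/2$,
equation~\eqref{eq:moments} gives
\begin{equation}
\label{eq:R-bounds}
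 \pi^2|x|^2-\tfrac43\pi^4|x|^4\le R_m(x)\le\pi^2|x|^2.
\end{equation}
In particular,
\begin{equation}
\label{eq:R-small}
 R_m(x)\ge6|x|^2\qquad(|x|\le\tfrac16).
\end{equation}
As $R_m$ vanishes on $\Lambda_m$, every nonzero vector of $\Lambda_m$
has length greater than $1/6$.

The next lemma says that $R_m$ detects every point away from
$\Lambda_m$, uniformly in $m$. Its proof follows the inductive scheme
used for Reed--Muller codes by Bhattacharyya, Kopparty, Schoenebeck,
Sudan, and Zuckerman~\cite{BKSSZ}. The recovery of a lattice vector
from two nonorthogonal projections also underlies the decoder of
Micciancio and Nicolosi~\cite{MN}.

\begin{lemma}
\label{lem:test}
For all $m\ge0$ and $x\in\C^{2^m}$, we have
$R_m(x)\ge\min\{\delta_m(x),1/12\}^2$.
\end{lemma}

\begin{proof}
Put $\eta=1/12$. If $\delta_m(x)\le\eta$, the assertion follows
from~\eqref{eq:R-small} and periodicity. We prove by induction on $m$
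that
\begin{equation}
\label{eq:induction}
 \delta_m(x)\ge\eta\quad\Longrightarrow\quad
 R_m(x)\ge\varepsilon_m:=\frac1{36}\prod_{j=1}^m\frac{2^j}{2^j+1}.
\end{equation}
This suffices, because $\varepsilon_m>1/(36e)>\eta^2$.

For $m=0$, inequality~\eqref{eq:cos} gives $R_0\ge4\delta_0^2$, and
\eqref{eq:induction} follows. Let $m\ge1$. If
$\eta\le\delta_m(x)\le2\eta$, then~\eqref{eq:R-small} gives
$R_m(x)\ge1/24$. Suppose therefore that $\delta_m(x)>2\eta$.

For $\sigma\in\mathcal P_m$, let $E_\sigma$ be the space of vectors
fixed by $\sigma$. Call $\sigma$ \emph{good} if there is a vector
$e_\sigma\in E_\sigma$ such that
\[
 |e_\sigma|<\eta/\sqrt2,\qquad
 u\cdot(x-e_\sigma)\in\Z\quad\text{for all }u\in M_m\cap E_\sigma.
\]
Let $X,Z\in\mathcal P_m$ be given by $X(a,b)=(b,a)$ and
$Z(a,b)=(a,-b)$. By~\eqref{eq:BW},
\begin{equation}
\label{eq:halves}
 M_m\cap E_X=\{(b,b):b\in M_{m-1}\},\qquad
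 M_m=(M_m\cap E_X)+(M_m\cap E_Z).
\end{equation}

We claim that any two good elements commute. Suppose not. After
applying an element of $G_m$ to $x$, we may assume that $X$ and $Z$ are
good. Write $e_X=(a/2,a/2)$ and $e_Z=(b,0)$, so that $|a|<\eta$ and
$|b|<\eta/\sqrt2$. The vector $e=(b,a-b)$ has orthogonal projections
$e_X$ and $e_Z$ on $E_X$ and $E_Z$, respectively. Hence
$x-e\in\Lambda_m$ by~\eqref{eq:halves}. However,
\[
 |e|^2<\frac{\eta^2}2+\left(1+\frac1{\sqrt2}\right)^2\eta^2<4\eta^2.
\]
This contradicts $\delta_m(x)>2\eta$ and proves the claim. Thus the
proportion of good elements in $\mathcal P_m$ is at most $1/(2^m+1)$.

For $g\in G_m$, let $x_g\in\C^{2^{m-1}}$ be the sum of the two halves
of $g^{-1}x$. Then $g(b,b)\cdot x=b\cdot x_g$ for all $b$. Since
$I\otimes G_{m-1}$ is a subgroup of $G_m$, we have
\[
 R_m(x)=\E_{g\in G_m}R_{m-1}(x_g).
\]
Suppose that $\delta_{m-1}(x_g)<\eta$. Choose $a$ with $|a|<\eta$ and
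$x_g-a\in\Lambda_{m-1}$. By~\eqref{eq:halves}, the vector $g(a/2,a/2)$
shows that $gXg^{-1}$ is good. Now $gXg^{-1}$ is uniformly distributed
on $\mathcal P_m$. Hence $\delta_{m-1}(x_g)\ge\eta$ with probability at
least $2^m/(2^m+1)$. The induction hypothesis
gives~\eqref{eq:induction}.
\end{proof}

We next show that $M_m$ has few short vectors. For $t>0$, put
$\Theta_m(t)=\sum_{u\in M_m}e^{-t|u|^2}$.

\begin{lemma}
\label{lem:theta}
For each $t>0$, we have $2^{-m}\log\Theta_m(t)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
By Poisson summation, a Gaussian sum over a translate of a lattice is
at most the sum over the lattice itself. Summing first over $a$
in~\eqref{eq:BW} therefore gives
$\Theta_m(t)\le\Theta_{m-1}(2t)\Theta_{m-1}(t)$. By induction,
\[
 0\le2^{-m}\log\Theta_m(t)
 \le2^{-m}\sum_{j=0}^m\binom mj\log\Theta_0(2^jt).
\]
The right-hand side tends to zero, since $\log\Theta_0(2^jt)\to0$ as
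$j\to\infty$.
\end{proof}

Fix $A\ge1$. By Lemma~\ref{lem:theta}, we can fix $m$ such that
\begin{equation}
\label{eq:choice}
 \log\Theta_m\left(\frac1{90A^2}\right)\le\frac k{10},
 \qquad\text{where }k=2^{m+1}.
\end{equation}
From now on, we omit the subscript $m$ and regard $M$ and $\Lambda$ as
lattices in $\R^k$. Let $\ell$, $H$, and $C$ be as in
Theorem~\ref{thm:codes}, with $\ell\ge144\omega$. Put
\[
 n=k\ell,\qquad h=\frac1{12}\sqrt{\frac\ell\omega}\ge1.
\]
We represent the elements of $\F_3$ by the integers $0,\pm1$. For
$x=(x_1,\ldots,x_\ell)\in(\R^k)^\ell=\R^n$, write
$(Hx)_r=\sum_jH_{rj}x_j$. Property~(i) of $H$ and the Cauchy--Schwarz
inequality give $|Hx|\le\omega|x|$. Define
\[
 L_0=\{v\in\Lambda^\ell:(Hv)_r\in3\Lambda\text{ for every row }r\}.
\]
Fix a basis $\beta_1,\ldots,\beta_k$ of $\Lambda$. It identifies
$\Lambda^\ell/3\Lambda^\ell$ with $(\F_3^\ell)^k$, and under this
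identification
\begin{equation}
\label{eq:quotient}
 L_0/3\Lambda^\ell=C^k.
\end{equation}

\begin{lemma}
\label{lem:character}
There is a vector $w\in\frac13L_0^*$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every vector of $w+L_0^*$ has length greater than $A\sqrt n$.
\item If $v\in L_0$ and $w\cdot v\notin\Z$, then $|v|\ge2h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M^\ell\subset L_0^*\subset\frac13M^\ell$. By duality
and~\eqref{eq:quotient}, the index of $L_0^*$ in $\frac13M^\ell$ is
$|C|^k\ge3^{n/3}$. Put $t=1/(90A^2)$. By~\eqref{eq:choice}, the number
of vectors of $\frac13M^\ell$ of length at most $A\sqrt n$ is at most
\[
 e^{9tA^2n}\,\Theta(t)^\ell\le e^{n/5}<3^{n/3}.
\]
Hence some coset $w+L_0^*$ in $\frac13M^\ell$ contains none of them.
This proves~(i), and $3w\in M^\ell\subset L_0^*$.

If $v\in L_0$ and $w\cdot v\notin\Z$, then $v\notin3\Lambda^\ell$.
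By~\eqref{eq:quotient}, at least $\ell/\omega$ of the blocks $v_j$ are
nonzero. Each of them has length greater than $1/6$. This proves~(ii).
\end{proof}

The following proposition gives two functions on $\R^n/L_0$. The first
controls all distances, and its norm is bounded independently of
$\ell$. The second controls only small distances, but its norm is
bounded independently of both $\ell$ and $m$.

\begin{proposition}
\label{prop:functions}
There are $q_0,q_1\in\Q(L_0)$ such that
\begin{align}
 q_0&\ge d_{L_0}^2,&\|q_0\|&\le\kappa,\label{eq:q0}\\
 q_1&\ge\min\{d_{L_0},1/60\}^2,&\|q_1\|&\le11,\label{eq:q1}
\end{align}
where $\kappa$ depends only on $m$ and $\omega$.
\end{proposition}

\begin{proof}
The functions $x\mapsto R(x_j)$ belong to $\Q(L_0)$. If $a\in C^\perp$
and $v\in L_0$, then $\sum_ja_jv_j\in3\Lambda$. Hence
$x\mapsto R(\frac13\sum_ja_jx_j)$ also belongs to $\Q(L_0)$. This
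applies in particular to the rows of $H$.

Given $x\in\R^n$, write $x=v+e$, where $v\in\Lambda^\ell$ and
$|e_j|=\delta(x_j)$ for all $j$. We also note that
\begin{equation}
\label{eq:third}
 \delta(s/3)\ge1/18\qquad(s\in\Lambda\setminus3\Lambda).
\end{equation}

We first construct $q_0$. Let $b$ be the number of rows $r$ with
$(Hv)_r\notin3\Lambda$. Each of the $k$ words in $\F_3^\ell$ determined
by $v$ violates at most $b$ rows of $H$. By
Theorem~\ref{thm:codes}(iii), it differs from a word of $C$ in at most
$\omega b$ positions. We correct these positions by adding or
subtracting the corresponding basis vector of $\Lambda$. This gives
\[
 d_{L_0}(x)\le|e|+\sqrt{\omega b}\,(|\beta_1|+\cdots+|\beta_k|).
\]
By~\eqref{eq:third} and the triangle inequality,
\[
 \frac{\sqrt b}{18}
 \le\Bigl(\sum_r\delta\bigl(\tfrac13(Hv)_r\bigr)^2\Bigr)^{1/2}
 \le\Bigl(\sum_r\delta\bigl(\tfrac13(Hx)_r\bigr)^2\Bigr)^{1/2}
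   +\frac\omega3|e|.
\]
The function $\delta$ is bounded. Hence Lemma~\ref{lem:test} shows that
$\delta^2$ is at most a multiple of $R$, with a factor depending only
on $m$. Since $|e|^2=\sum_j\delta(x_j)^2$, there is a constant
$\kappa'$, depending only on $m$ and $\omega$, such that
\[
 d_{L_0}(x)^2\le q_0(x):=
 \kappa'\Bigl(\sum_jR(x_j)+\sum_rR\bigl(\tfrac13(Hx)_r\bigr)\Bigr).
\]
By~\eqref{eq:R-bounds}, we have
$\|q_0\|\le\kappa'\pi^2(1+\omega^2/9)$. This proves~\eqref{eq:q0}.

Next, let $a$ be uniform in $C^\perp$, and put
\[
 q_1(x)=\sum_jR(x_j)+\E_a\,R\Bigl(\frac13\sum_ja_jx_j\Bigr).
\]
The code $C$ has no word of weight one or two. Hence the entries of $a$
are pairwise independent and uniform on $\{0,\pm1\}$. Therefore
\begin{equation}
\label{eq:pairwise}
 \E_a\Bigl|\sum_ja_jx_j\Bigr|^2=\frac23|x|^2\qquad(x\in\R^n).
\end{equation}
Together with~\eqref{eq:R-bounds}, this gives
$\|q_1\|\le\pi^2(1+2/27)<11$.

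Lemma~\ref{lem:test} gives $\sum_jR(x_j)\ge\min\{|e|,1/12\}^2$. This
proves the lower bound in~\eqref{eq:q1} if $v\in L_0$ or if
$|e|>1/24$. Suppose that $v\notin L_0$ and $|e|\le1/24$. Then
$a\mapsto\sum_ja_jv_j$ induces a nonzero linear map
$C^\perp\to\Lambda/3\Lambda$. Its value is nonzero with probability at
least $2/3$. By~\eqref{eq:pairwise} and Markov's inequality,
$|\sum_ja_je_j|>1/12$ with probability at most $1/6$. Thus,
by~\eqref{eq:third},
\[
 \delta\Bigl(\frac13\sum_ja_jx_j\Bigr)\ge\frac1{18}-\frac1{36}=\frac1{36}
\]
with probability at least $1/2$. Lemma~\ref{lem:test} now gives
$q_1(x)\ge1/(2\cdot36^2)>1/60^2$.
\end{proof}

We add one dimension and define
\[
 L'=L_0\oplus h\Z,\qquad
 L=\Bigl\{(v,s)\in L':w\cdot v+\frac s{3h}\in\Z\Bigr\}.
\]
Since $3w\in L_0^*$, the lattice $L$ has index three in $L'$, and
\begin{equation}
\label{eq:dual}
 L^*=(L')^*+\Z\Bigl(w,\frac1{3h}\Bigr).
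\end{equation}
Moreover, $L$ contains $(0,3h)$ and projects onto $L_0$. Put
$y=(0,h)$ and
\[
 U=\Bigl\{(x,t)\in\R^n\times\R:
   |x|<\frac1{60},\ \frac{3h}4<|t|<\frac{5h}4\Bigr\}.
\]

\begin{lemma}
\label{lem:interior}
The set $U$ lies in the interior of $V(L)$. In particular, $d_L(y)=h$.
\end{lemma}

\begin{proof}
Since $U$ is open, it suffices to show that $U\subset V(L)$. Let
$(x,t)\in U$ and $(v,s)\in L$. If $w\cdot v\in\Z$, then $s\in3h\Z$, so
$|t-s|\ge|t|$. Also $|x-v|\ge|x|$, because $v=0$ or $|v|>1/6$. If
$w\cdot v\notin\Z$, then Lemma~\ref{lem:character}(ii) and $h\ge1$ give
\[
 |x-v|>2h-\frac1{60}>\frac{5h}4+\frac1{60}>|(x,t)|.
\]
In both cases, $|(x,t)-(v,s)|\ge|(x,t)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first bound $c_2(L)$ from below. Let $q=\sum_uz_uf_u\in\Q(L)$
satisfy $q\ge d_L^2$, and let $\Pi$ be the projection onto the first
$n$ coordinates. If $u\in(L')^*$, then $f_u(y)=0$. If
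$u\in L^*\setminus(L')^*$, then~\eqref{eq:dual} gives $f_u(y)=3/2$ and
$\Pi u\in\pm w+L_0^*$. By Lemma~\ref{lem:character}(i), we therefore
have $|\Pi u|^2\ge\frac23A^2nf_u(y)$ for all $u\in L^*$. Now
\eqref{eq:trace} and Lemma~\ref{lem:interior} yield
\[
 \|q\|\ge\frac{4\pi^2}3A^2q(y)\ge\frac{4\pi^2}3A^2h^2.
\]
Hence
\begin{equation}
\label{eq:lower}
 c_2(L)\ge3Ah.
\end{equation}

For the upper bound, consider the function
\[
 q(x,t)=q_0(x)+(90h)^2q_1(x)
   +\frac{9h^2}4\Bigl(1-\cos\frac{2\pi t}h\Bigr).
\]
It belongs to $\Q(L')\subset\Q(L)$. By Proposition~\ref{prop:functions}
and~\eqref{eq:cos},
\begin{equation}
\label{eq:upper}
 \|q\|\le\kappa+11(90h)^2+\frac{9\pi^2}2\le\kappa+(300h)^2.
\end{equation}

Let $p\in\partial V(L)$. Modulo $L$, it is congruent to a point $(x,t)$
with $x\in V(L_0)$ and $|t|\le3h/2$. A boundary point of $V(L)$ is not
congruent to an interior point. Hence $(x,t)\notin U$ by
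Lemma~\ref{lem:interior}. We have $d_L(p)^2\le|x|^2+t^2$ and
$q_0(x)\ge|x|^2$. We check that one of the other two terms of $q$ is at
least $t^2$.

If $|x|\ge1/60$, then the second term is at least $9h^2/4\ge t^2$
by~\eqref{eq:q1}. If $|t|\le h/4$, then the third term is at least
$18t^2$ by~\eqref{eq:cos}. In the remaining case, $(x,t)\notin U$
implies that $|t|/h$ lies in $[1/4,3/4]\cup[5/4,3/2]$. The cosine is
then nonpositive, and the third term is at least $9h^2/4\ge t^2$.

Thus $q\ge d_L^2$ on $\partial V(L)$. Since $\kappa$ does not depend on
$\ell$, we can choose $\ell$ so large that $\kappa\le h^2$. Then
\eqref{eq:program} and~\eqref{eq:upper} give
$c_2(L;\partial V(L))\le301h$. Taking $A=101K$ and comparing
with~\eqref{eq:lower} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Take $A=1$, so that $m$, $k$, and $\kappa$ are fixed, and let $\ell$
tend to infinity. By~\eqref{eq:cos}, the function
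\[
 q_0(x)+\frac{h^2}8\Bigl(1-\cos\frac{2\pi t}h\Bigr)
\]
is at least $d_{L'}^2$. Hence $c_2(L')^2\le\kappa+\pi^2/4$. On the
other hand, \eqref{eq:lower} gives
$c_2(L)\ge\frac14\sqrt{n/(k\omega)}$, and both lattices have dimension
$n+1$.
\end{proof}

\section{Most contracted pairs}
\label{sec:pairs}

In this section, $L$ is an arbitrary lattice in $\R^n$. For
$q\in\Q(L)$ with $q\ge d_L^2$, put
\[
 Z(q)=\{p\in\R^n/L:p\ne0,\ q(p)=d_L(p)^2\}.
\]
We first show that $Z(q)$ is finite whenever $q$ is finite.

\begin{lemma}
\label{lem:fixed}
Let $\xi_1,\ldots,\xi_r\in\R^d$ and $a_1,\ldots,a_r\in\C^d$. Then the
equation
\begin{equation}
\label{eq:fixed}
 x=\sum_{j=1}^ra_je^{i\xi_j\cdot x}
\end{equation}
has only finitely many solutions $x\in\R^d$.
\end{lemma}

\begin{proof}
Extend $\xi_j\cdot x$ complex linearly to $x\in\C^d$. Then
\eqref{eq:fixed} defines a complex analytic subset of $\C^d$. Its real
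points form a bounded set. If there are infinitely many of them, then
the analytic set has a nonisolated point. Hence there is a nonconstant
holomorphic germ $\gamma:(\C,0)\to\C^d$ whose values
satisfy~\eqref{eq:fixed}.

The germs $i\xi_j\cdot(\gamma-\gamma(0))$ generate a free abelian
group. Let $y_1,\ldots,y_s$ be a basis of this group. These germs
vanish at $0$ and are linearly independent over $\mathbb Q$.
By~\eqref{eq:fixed}, every coordinate of $\gamma$ lies in the field
$\mathbb K=\C(e^{y_1},\ldots,e^{y_s})$. Since $\gamma$ is nonconstant,
we have $s\ge1$. Each $y_j$ is an affine function of the coordinates of
$\gamma$, so it also lies in $\mathbb K$. But $\mathbb K$ has
transcendence degree at most $s$ over $\C$. This contradicts
Theorem~\ref{thm:ax}.
\end{proof}

\begin{proposition}
\label{prop:contact}
If $q\in\Q(L)$ is finite and $q\ge d_L^2$, then $Z(q)$ is finite.
\end{proposition}

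\begin{proof}
The polytope $V(L)$ is the union of the relative interiors of its
finitely many faces, including $V(L)$ itself. Fix a face of positive
dimension. Write its affine hull as $x_0+W$, where $W$ is a linear
subspace and $x_0\perp W$. The function
\[
 \zeta\longmapsto q(x_0+\zeta)-|x_0|^2-|\zeta|^2\qquad(\zeta\in W)
\]
is nonnegative whenever $x_0+\zeta$ lies in the face. At a zero in the
relative interior, its gradient vanishes. Such a zero therefore
satisfies $\zeta=\frac12\nabla_Wq(x_0+\zeta)$. Since $q$ is finite,
this is an equation of the form~\eqref{eq:fixed} on $W$. It has
finitely many solutions by Lemma~\ref{lem:fixed}.
\end{proof}

The next lemma is a form of the finite support theorem
in~\cite[Section~4]{HLVZ}. We repeat the exchange argument given there,
because we need the pointwise inequality.

\begin{lemma}
\label{lem:support}
For every $q\in\Q(L)$, there is a finite $\tilde q\in\Q(L)$ such that
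$\tilde q\ge q$ and $\|\tilde q\|\le\|q\|$.
\end{lemma}

\begin{proof}
Consider the coefficient vectors $(z_u)$ of all $\tilde q\in\Q(L)$ with
$q(x)\le\tilde q(x)\le\|q\|\,|x|^2$ for all $x$. By~\eqref{eq:trace},
the sums $\sum_uz_u|u|^2$ are uniformly bounded. Hence these vectors
form a nonempty compact subset of $\ell^1$. Choose $\tilde q$ for which
$\sum_uz_u$ is maximal.

Suppose that $z_u,z_v>0$, where $u\ne\pm v$ and $u-v\in2L^*$. Then
$a=(u+v)/2$ and $b=(u-v)/2$ are nonzero vectors of $L^*$, and
\[
 2f_a+2f_b-f_u-f_v=2f_af_b\ge0,\qquad
 2aa^T+2bb^T=uu^T+vv^T.
\]
For small $\varepsilon>0$, the function
$\tilde q+2\varepsilon f_af_b$ therefore lies in $\Q(L)$, is at least
$q$, and has the same norm as $\tilde q$. The sum of its coefficients
is larger by $2\varepsilon$, a contradiction. Thus each coset of $2L^*$
contains at most two vectors $u$ with $z_u>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
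Let $F$ be as in~(i). Scale it so that the supremum of
$d_L(x-y)/\|F(x)-F(y)\|$ is one. Then $q_F\ge d_L^2$, and the most
contracted pairs are the pairs $(x,x+p)$ with $p\in Z(q_F)$. The kernel
$q_F(x-y)=\|F(x)-F(y)\|^2$ has finite rank, since the target has finite
dimension. Hence $q_F$ has finitely many nonzero Fourier coefficients.
Proposition~\ref{prop:contact} proves~(i).

Let $\mathcal O$ be the set of $q\in\Q(L)$ with $q\ge d_L^2$ and
$\|q\|=c_2(L)^2$. It is nonempty and convex. Define
\[
 P(L)=\bigcap_{q\in\mathcal O}Z(q).
\]
By Lemma~\ref{lem:support} and Proposition~\ref{prop:contact}, one of
the sets $Z(q)$ is finite. Thus $P(L)$ is finite, and it is the
intersection of finitely many of these sets. Take the average of the
corresponding functions and apply Lemma~\ref{lem:support} to it. We
obtain a finite $q_*\in\mathcal O$ with $Z(q_*)=P(L)$.

We next prove~(iii). Let $\Omega$ be obtained from $V(L)$ by removing
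the interior of $\frac12V(L)$. It is compact and contains no lattice
point. Every nonzero $x\in V(L)$ has a multiple $2^jx\in\Omega$ with
$j\ge0$, and $q(2x)\le4q(x)$ for all $q\in\Q(L)$. Hence $q\ge d_L^2$
holds everywhere as soon as it holds on $\Omega$.

Suppose that $c_2(L;P(L))<c_2(L)$. By~\eqref{eq:program} and a small
rescaling, there is $q\in\Q(L)$ such that $\|q\|<c_2(L)^2$ and
$q>d_L^2$ on $P(L)$. The set
$\Omega'=\{x\in\Omega:q(x)\le d_L(x)^2\}$ is compact, and $q_*>d_L^2$
on it. For small $t>0$, we therefore have $(1-t)q_*+tq\ge d_L^2$ on
$\Omega'$. The same inequality holds on $\Omega\setminus\Omega'$, and
hence everywhere. But this function has norm less than $c_2(L)^2$, a
contradiction. This proves~(iii). In particular, $P(L)$ is nonempty.

Finally, let $F$ be any optimal embedding, scaled as above. Then
$q_F\in\mathcal O$, so $q_F(p)=d_L(p)^2$ for $p\in P(L)$. The integrand
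in~\eqref{eq:average} is continuous and at least $d_L(p)^2$. It is
therefore constant, and every pair $(x,x+p)$ is most contracted. The
embedding $F_{q_*}$ is optimal, invariant, and finite-dimensional. It
has no other most contracted pair, since $Z(q_*)=P(L)$. This
proves~(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interior}]
Let $L$ be given by Theorem~\ref{thm:main} with $K=1$. If every point
of $P(L)$ had a representative on $\partial V(L)$, then
Theorem~\ref{thm:finite}(iii) would give
$c_2(L)\le c_2(L;\partial V(L))$. Hence some point of $P(L)$ is
represented by a nonzero interior point $p$ of $V(L)$. The assertion
follows from Theorem~\ref{thm:finite}(ii).
\end{proof}

\begin{remark}
Let $S$ be the finite support of the coefficients of $q_*$. By
Theorem~\ref{thm:finite}(iii), $c_2(L)^2$ is the least $D$ for which
there are numbers $z_u\ge0$, $u\in S$, such that
\[
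 DI-2\pi^2\sum_{u\in S}z_uuu^T\succeq0,\qquad
 \sum_{u\in S}z_uf_u(p)\ge d_L(p)^2\quad(p\in P(L)).
\]
This is the finite semidefinite program mentioned in
Section~\ref{sec:introduction}.
\end{remark}

\begin{remark}
The set $P(L)$ can be exponentially large. For $L=\Z^n$ with standard
basis $e_1,\ldots,e_n$, the function $\frac18\sum_jf_{e_j}$ is at least
$d_L^2$ and has norm $\pi^2/4$. It agrees with $d_L^2$ exactly on
$\frac12\Z^n$. For every $q\in\mathcal O$,
inequality~\eqref{eq:trace} gives
\[
 \frac n4\le\sum_jq(e_j/2)\le2\sum_uz_u|u|^2\le\frac n4.
\]
Hence $q(e_j/2)=1/4$ for all $j$. If a sum of integers is odd, then one
of them is odd. Thus
$q(\frac12\sum_{j\in J}e_j)\le\sum_{j\in J}q(e_j/2)=|J|/4$ for every
set $J$ of indices. It follows that $P(\Z^n)$ consists of the $2^n-1$
points of order two.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ART}
I.~Agarwal, O.~Regev, and Y.~Tang.
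Nearly optimal embeddings of flat tori.
In \emph{APPROX/RANDOM 2020}. arXiv:2005.00098.

\bibitem{AR}
C.~Am\'endola and J.~I. Rodriguez.
A ridgeline correspondence criterion: the number of modes of a Gaussian
mixture is finite. arXiv:2608.28558, 2026.

\bibitem{Ax}
J.~Ax.
On Schanuel's conjectures.
\emph{Ann. of Math.}, 93:252--268, 1971.

\bibitem{BKSSZ}
A.~Bhattacharyya, S.~Kopparty, G.~Schoenebeck, M.~Sudan, and
D.~Zuckerman.
Optimal testing of Reed--Muller codes.
In \emph{FOCS 2010}.

\bibitem{CRSS}
A.~R. Calderbank, E.~M. Rains, P.~W. Shor, and N.~J.~A. Sloane.
Quantum error correction via codes over $\mathrm{GF}(4)$.
\emph{IEEE Trans. Inform. Theory}, 44:1369--1387, 1998.

\bibitem{CGIK}
S.~M. Cioab\u{a}, H.~Gupta, F.~Ihringer, and H.~Kurihara.
The least Euclidean distortion constant of a distance-regular graph.
\emph{Discrete Appl. Math.}, 325:212--225, 2023.

\bibitem{DCEL}
C.~Dankert, R.~Cleve, J.~Emerson, and E.~Livine.
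Exact and approximate unitary $2$-designs and their application to
fidelity estimation.
\emph{Phys. Rev. A}, 80:012304, 2009.

\bibitem{HR}
I.~Haviv and O.~Regev.
The Euclidean distortion of flat tori.
\emph{J. Topol. Anal.}, 5:205--223, 2013.

\bibitem{HLVZ}
A.~Heimendahl, M.~L\"ucke, F.~Vallentin, and M.~C. Zimmermann.
A semidefinite program for least distortion embeddings of flat tori
into Hilbert spaces. arXiv:2210.11952, version of March 2026.

\bibitem{KN}
S.~Khot and A.~Naor.
Nonembeddability theorems via Fourier analysis.
\emph{Math. Ann.}, 334:821--852, 2006.

\bibitem{LLR}
N.~Linial, E.~London, and Y.~Rabinovich.
The geometry of graphs and some of its algorithmic applications.
\emph{Combinatorica}, 15:215--245, 1995.

\bibitem{MN}
D.~Micciancio and A.~Nicolosi.
Efficient bounded distance decoders for Barnes--Wall lattices.
In \emph{ISIT 2008}.

\bibitem{MV}
P.~Moustrou and F.~Vallentin.
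Least distortion Euclidean embeddings of flat tori.
In \emph{ISSAC 2023}.

\bibitem{NRS}
G.~Nebe, E.~M. Rains, and N.~J.~A. Sloane.
The invariants of the Clifford groups.
\emph{Des. Codes Cryptogr.}, 24:99--122, 2001.

\bibitem{Okuno}
A.~Okuno.
Unconditional finiteness of the number of critical points of Gaussian
mixture densities. arXiv:2608.30334, 2026.

\bibitem{PK}
P.~Panteleev and G.~Kalachev.
Asymptotically good quantum and locally testable classical LDPC codes.
In \emph{STOC 2022}. arXiv:2111.03654.

\bibitem{Vallentin}
F.~Vallentin.
Optimal distortion embeddings of distance regular graphs into Euclidean
spaces.
\emph{J. Combin. Theory Ser. B}, 98:95--104, 2008.

\end{thebibliography}

\end{document}
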